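\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{center}
{\LARGE\bf Subvarieties of hypercomplex manifolds\\[2mm]
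without an HKT metric}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Soldatenkov and Verbitsky proved that a generic induced complex
structure on an $SL(n,\HH)$-manifold with an HKT metric, compact or
not, has no compact divisors, and that its compact subvarieties of
codimension 2 are trianalytic. They asked whether the HKT assumption
can be removed. We show that it cannot: for every $n\geq 3$ there is
a non-compact $SL(n,\HH)$-manifold which has a compact
non-trianalytic submanifold of codimension 2 for all induced complex
structures but two. The assumption can be removed for subvarieties
bimeromorphic to K\"ahler manifolds. For divisors in a compact
hypercomplex manifold, we replace both the HKT assumption and the
holonomy assumption by a necessary and sufficient condition: a
generic induced complex structure has no divisors if and only if at
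least one induced complex structure has no non-zero effective divisor
homologous to zero.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Hypercomplex manifolds and their holonomy}

All manifolds below are connected and second countable. They are
compact only when we say so. Dimensions and codimensions of
subvarieties are complex.

\begin{definition}
A {\bf hypercomplex structure} on a manifold $M$ of real dimension
$4n$ consists of integrable complex structures $I,J,K$ with
$IJ=-JI=K$. The operators $L=x_1I+x_2J+x_3K$, where $x\in S^2$, are
the {\bf induced complex structures}. They are integrable and are
parametrized by $\C P^1$. A statement holds for {\bf generic} $L$ if
it holds outside a countable subset of $\C P^1$.
\end{definition}

Exactly one torsion-free connection $\nabla$ makes $I,J,K$ parallel
(\cite{Ob}). It is known as the {\bf Obata connection}, and its
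holonomy lies in $GL(n,\HH)$.

\begin{definition}
We say that $M$ is an {\bf $SL(n,\HH)$-manifold} when this holonomy
lies in $SL(n,\HH)=GL(n,\HH)\cap SL(2n,\C)$.
\end{definition}

\begin{definition}
A metric $g$ is {\bf quaternionic Hermitian} if $I,J,K$ are
orthogonal. Write $\omega_L=g(L\cdot,\cdot)$. Such a metric is
{\bf HKT} if the $(2,0)$-form $\omega_J+\ii\omega_K$ on $(M,I)$ is
$\partial$-closed (\cite{GP}).
\end{definition}

\subsection{Trianalytic subvarieties}

\begin{definition}
A subset of $M$ is {\bf trianalytic} if it is a complex subvariety
for every induced complex structure. We call an irreducible
subvariety $Z\subsetneq (M,L)$ {\bf spanning} if, at some smooth
point $x$, the subspace $T_xZ$ generates $T_xM$ over $\HH$.
\end{definition}

A spanning subvariety is never trianalytic. Every prime divisor is
spanning, and an irreducible subvariety of codimension 2 is either
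spanning or trianalytic (Lemma \ref{codim2}).

On a hyperk\"ahler manifold, compact or not, the compact subvarieties
of a generic $(M,L)$ are all trianalytic (\cite{V1}). This fails on a
Hopf surface. Soldatenkov and Verbitsky recovered a part of it in the
following form.

\begin{theorem}\label{SV}
(\cite[Theorems 1.11 and 3.2]{SV})
On an $SL(n,\HH)$-manifold with an HKT metric, a generic $(M,L)$ has
no compact spanning subvarieties. Thus it has no compact divisors, and
its compact subvarieties of codimension 2 are trianalytic.
\end{theorem}

They observed that spanning subvarieties of codimension $n$ can be
excluded without the HKT metric, and asked whether the metric is
needed at all (\cite[Remark 3.3]{SV}). Later work dealt with special
compact manifolds. Abasheva and Verbitsky \cite{AV} proved that on a
hypercomplex nilmanifold a generic $(M,L)$ has algebraic dimension 0,
and has only trianalytic subvarieties if the hypercomplex structure
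is abelian. Pipitone Federico \cite{PF} deduced from Theorem \ref{SV}
that a generic $(M,L)$ has no divisors when $M$ is compact and one
induced complex structure is K\"ahler.

Our main result answers the question of \cite{SV} in the negative.

\begin{theorem}\label{main}
Let $2\leq c\leq n-1$. There is an $SL(n,\HH)$-manifold $M$ such
that, for every induced complex structure $L\neq\pm I$, the manifold
$(M,L)$ contains a compact spanning complex submanifold of
codimension $c$. In particular, taking $c=2$, the statement on
codimension 2 in Theorem \ref{SV} is false without the HKT assumption
for every $n\geq3$.
\end{theorem}

\noindent{\bf Proof:} See Subsection \ref{s-main}. \qed

\medskip

The bound $c\leq n-1$ is sharp: a subvariety of codimension $c>n$
cannot be spanning, and $c=n$ is the case settled in \cite{SV}. So the
statement on codimension 2 holds for all $SL(n,\HH)$-manifolds
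precisely when $n\leq2$.

The submanifolds in Theorem \ref{main} are not K\"ahler. The next
theorem shows that this is unavoidable.

\begin{theorem}\label{kahler}
Let $M$ be any $SL(n,\HH)$-manifold. For generic $L$, no compact
spanning subvariety of $(M,L)$ is bimeromorphic to a K\"ahler
manifold. Thus an irreducible compact subvariety bimeromorphic to a
K\"ahler manifold is never a divisor, and is trianalytic if it has
codimension 2.
\end{theorem}

\noindent{\bf Proof:} See Subsection \ref{s-kahler}. \qed

\medskip

For divisors in a compact manifold, we determine exactly what has to
be assumed. Neither a metric nor the holonomy enters the answer.

\begin{theorem}\label{divisors}
Let $M$ be any compact hypercomplex manifold. Exactly one of the
following holds.
\begin{description}
\item[(i)] For generic $L$, the manifold $(M,L)$ has no divisors.
\item[(ii)] For every $L$, the manifold $(M,L)$ has a non-zero
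effective divisor whose class in $H_{4n-2}(M,\R)$ vanishes.
\end{description}
\end{theorem}

\noindent{\bf Proof:} See Section \ref{s-div}. \qed

\begin{corollary}\label{balanced}
Let $M$ be a compact hypercomplex manifold. Suppose that $(M,I)$ is
balanced, that is, has a Hermitian form $\omega$ with
$d\omega^{2n-1}=0$. Then a generic $(M,L)$ has no divisors, and hence
has algebraic dimension 0.
\end{corollary}

\noindent{\bf Proof:} The closed form $\omega^{2n-1}$ has positive
integral over each non-zero effective divisor of $(M,I)$, which rules
out (ii). \qed

\medskip

Here $\omega$ need not be compatible with $J$. The hypothesis holds
for K\"ahler $(M,I)$. It also holds for compact $SL(n,\HH)$-manifolds
with an HKT metric, since the calibration of degree $4n-2$ used in
\cite{SV} is a positive multiple of $\omega_I^{2n-1}$. Hence Corollary
\ref{balanced} contains the statements on divisors of \cite{PF} and,
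for compact $M$, of \cite{SV}. It also applies to manifolds which
satisfy neither assumption of Theorem \ref{SV} (Example \ref{exY}).

The manifolds of Theorem \ref{main} are not compact. They settle the
question in the generality in which Theorem \ref{SV} is stated, but
they say nothing about the conjecture made for compact
$SL(n,\HH)$-manifolds in \cite{AV}. We do not decide whether a compact
example exists in codimension 2, nor whether Theorem \ref{main} extends
to $c=1$.

\section{The twistor family of a hypercomplex manifold}

\subsection{Quaternionic coframes}

\begin{definition}
A {\bf quaternionic coframe} is a collection of pairs
$(\alpha_k,\beta_k)$ of complex 1-forms, $k=1,\dots,n$, which together
with their conjugates form a basis of $T^*M\otimes\C$ at each point.
\end{definition}

Such a coframe defines an almost hypercomplex structure: the forms
$\alpha_k,\beta_k$ have type $(1,0)$ for $I$, and
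\[
\alpha_k\circ J=\bar\beta_k,\qquad \beta_k\circ J=-\bar\alpha_k,
\qquad K=IJ.
\]
Locally, every almost hypercomplex structure arises in this way.
Replacing a pair $(\alpha_k,\beta_k)$ by
$(\lambda\alpha_k,\bar\lambda\beta_k)$, with $\lambda\in\C^*$, does
not change $I,J,K$.

The quaternions act by the same $2\times2$ matrices in the bases
$(\alpha_k,\bar\beta_k)$ and $(\beta_k,-\bar\alpha_k)$, and unit
imaginary quaternions correspond bijectively to their
$\sqrt{-1}$-eigenlines in $\C^2$. Therefore the induced structures are
$L_\infty=-I$ and the structures $L_t$, $t\in\C$, whose $(1,0)$-forms
are spanned by
\begin{equation}\label{forms}
\alpha_k+t\bar\beta_k,\qquad \beta_k-t\bar\alpha_k .
\end{equation}
We have $L_0=I$. The vectors of type $(0,1)$ for $L_t$ are
\begin{equation}\label{vectors}
\xi-tJ\xi,\qquad \xi\in T^{0,1}_IM .
\end{equation}
For hypercomplex $M$, the {\bf twistor space} $\Tw(M)$ is the complex
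manifold $\C P^1\times M$, with the standard complex structure on the
first factor and $L_t$ on $\{t\}\times M$.

\begin{lemma}\label{codim2}
Let $Z\subset(M,L)$ be an irreducible subvariety. If it has
codimension 1, it is spanning. If it has codimension 2, it is spanning
or trianalytic.
\end{lemma}

\noindent{\bf Proof:} A proper quaternionic subspace has codimension
at least 2. This gives the first claim. It also shows that a
non-spanning $Z$ of codimension 2 has quaternionic tangent spaces at
all smooth points. Its smooth locus is then a complex submanifold for
each induced structure. The singular locus has real dimension at most
$2\dim Z-2$, so its $(2\dim Z-1)$-dimensional Hausdorff measure is
zero (the case of a point is trivial). By Shiffman's theorem
\cite{Sh}, analytic sets of pure dimension $\dim Z$ extend across such
closed sets by taking the closure. Hence $Z$ is trianalytic. \qed

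\subsection{Volume forms on $SL(n,\HH)$-manifolds}\label{s-vol}

We use the following criterion (\cite{V3}; see also
\cite[Subsection 2.1]{SV}). A hypercomplex manifold is an
$SL(n,\HH)$-manifold if and only if $(M,I)$ has a nowhere vanishing
holomorphic $(2n,0)$-form $\Phi$ with $J\Phi=\bar\Phi$. Such a form is
parallel for $\nabla$. The identity $J\Phi=\bar\Phi$ always holds for
$\Phi=\bigwedge_k\alpha_k\wedge\beta_k$.

Given $\Phi$ and $t\in\C$, put
\[
\Phi_t(X_1,\dots,X_{2n})=\Phi(X_1+tJX_1,\dots,X_{2n}+tJX_{2n}).
\]
By \eqref{forms}, this is a nowhere vanishing $(2n,0)$-form for
$L_t$. It is polynomial in $t$. It is also parallel, and hence closed.

The next lemma is a version of the positivity of the Lagrangian
calibration of Grantcharov and Verbitsky \cite{GV}.

\begin{lemma}\label{positive}
Suppose that $L_s$, $s\in\C$, anticommutes with an induced structure
$L$. Then there is a constant $\varepsilon\in\C^*$ such that
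\[
\varepsilon\,\Phi_s(v_1,Lv_1,\dots,v_n,Lv_n)\geq0
\]
for all $x\in M$ and $v_1,\dots,v_n\in T_xM$. The inequality is strict
exactly when the $v_k$ form a basis over $\HH$.
\end{lemma}

\noindent{\bf Proof:} The vectors $v_k,Lv_k$ form a complex basis of
$(T_xM,L_s)$ exactly when the $v_k$ form a quaternionic basis. So the
expression vanishes in all other cases and only in them. Two
quaternionic bases at $x$ differ by an element of $GL(n,\HH)$, whose
complex determinant is positive. The argument of a non-zero value thus
depends only on $x$. By parallel transport, it does not depend on $x$
either. \qed

\subsection{Traces of 2-forms and Gauduchon metrics}

Let $g$ be a quaternionic Hermitian metric, $dv$ its volume form, and
$e_1,\dots,e_{4n}$ a local orthonormal frame. For a complex 2-form $G$
and a complex linear combination $N$ of $I,J,K$, put
\[
\Lambda_NG=\tfrac12\sum_kG(e_k,Ne_k).
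\]
For an induced structure $L$ we have
$G\wedge\omega_L^{2n-1}=(2n-1)!\,\Lambda_LG\,dv$.

\begin{lemma}\label{traces}
\hfill
\begin{description}
\item[(i)] For any 1-form $A$ and any induced $L$, one has
$\Lambda_L\,d(A\circ L)=-\tr_g\nabla A$.
\item[(ii)] If the $(0,2)$-part of $G$ with respect to $L_t$ vanishes,
where $t\in\C$, then
\[
\Lambda_{L_t}G=\Lambda_IG+t\,(\ii\Lambda_JG+\Lambda_KG).
\]
\end{description}
\end{lemma}

\noindent{\bf Proof:} (i) Since $\nabla$ is torsion-free and
$\nabla L=0$,
\[
d(A\circ L)(e_k,Le_k)=-(\nabla_{e_k}A)(e_k)-(\nabla_{Le_k}A)(Le_k).
\]
It remains to sum over $k$.

(ii) Put $P=\ii J+K$. This operator vanishes on $T^{1,0}_IM$ and equals
$2\ii J$ on $T^{0,1}_IM$. Hence $I+tP$ multiplies the vectors
\eqref{vectors} by $-\sqrt{-1}$, and $N=L_t-I-tP$ vanishes on
$W=T^{0,1}_{L_t}M$. The operator $N$ is skew for the complex bilinear
extension of $g$, so its image lies in $W^\perp=W$. The tensor
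$\sum e_k\otimes Ne_k$ is antisymmetric, and therefore belongs to
$\Lambda^2W$. Since $G$ vanishes on $\Lambda^2W$, we get
$\Lambda_NG=0$. \qed

\medskip

Now let $M$ be compact. The metric $g$ is {\bf Gauduchon} for $L$ if
$\partial\bar\partial\omega_L^{2n-1}=0$ on $(M,L)$. Equivalently,
$\int_M\Lambda_Ld(du\circ L)\,dv=0$ for all functions $u$. By Lemma
\ref{traces} (i), this condition does not depend on $L$, a fact also
found in \cite{FG}. Each conformal class of Hermitian metrics on
$(M,I)$ contains a Gauduchon metric (\cite{Ga}). So we may choose a
quaternionic Hermitian $g$ which is Gauduchon for every $L$.

Let $D\subset(M,L)$ be an effective divisor, and $F$ the Chern
curvature of any Hermitian metric on $\mathcal O(D)$. For such $g$,
the Poincar\'e--Lelong formula gives
\begin{equation}\label{PL}
2\pi\Vol(D)=\int_M\Lambda_L(\ii F)\,dv .
\end{equation}

\section{Subvarieties in $SL(n,\HH)$-manifolds}

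\subsection{Twisting by a function with a pole in $t$}

We modify the product of a flat hypercomplex manifold with $\HH$ in
such a way that the natural holomorphic coordinates on $\HH$ acquire
poles at $t=0$ and $t=\infty$. Coordinates with such poles are familiar
from the rigid c-map (\cite{RVV}; see \cite{CH} for the hypercomplex
c-map). Here we use their zero set, which moves with $t$.

Let $B$ be a manifold with complex functions $z_1,w_1,\dots,z_c,w_c$
such that the pairs $(dz_j,dw_j)$ form a quaternionic coframe. Let $f$
be a function on $B$ which is locally a holomorphic function of
$z_1,\dots,z_c$ alone, and write $df=\sum f_j\,dz_j$. On
$\widetilde M=B\times\C^2$, with coordinates $q_1,q_2$ on $\C^2$, we
complete the coframe by the pair
\begin{equation}\label{pair}
\alpha=dq_1-\sum_jf_j\,d\bar w_j,\qquad \beta=dq_2 .
\end{equation}

\begin{proposition}\label{twist}
The coframe $(dz_j,dw_j)$, $(\alpha,\beta)$ has the following
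properties.
\begin{description}
\item[(i)] It defines a hypercomplex structure on $\widetilde M$. For
$t\in\C^*$, the functions $z_j+t\bar w_j$, $w_j-t\bar z_j$ and
\[
Q_1=q_1+t\bar q_2+t^{-1}f,\qquad Q_2=q_2-t\bar q_1+t^2\bar f
\]
are local holomorphic coordinates for $L_t$.
\item[(ii)] The form
$\Phi=\bigl(\bigwedge_j dz_j\wedge dw_j\bigr)\wedge\alpha\wedge\beta$
is closed.
\item[(iii)] The set $Q_1=Q_2=0$ is the graph
\begin{equation}\label{graph}
q_1=\Bigl(\bar t-\frac1t\Bigr)f,\qquad q_2=-\frac{t}{\bar t}\,\bar f .
\end{equation}
\end{description}
\end{proposition}

\noindent{\bf Proof:} From \eqref{pair} we find
\begin{align*}
dQ_1&=(\alpha+t\bar\beta)+t^{-1}\sum_jf_j\,(dz_j+t\,d\bar w_j),\\
dQ_2&=(\beta-t\bar\alpha)-t\sum_j\bar f_j\,(dw_j-t\,d\bar z_j).
\end{align*}
Thus the differentials of the functions in (i) span the same space as
the forms \eqref{forms}. So $L_t$ is integrable for $t\in\C^*$, with
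these functions as coordinates. The Nijenhuis tensor is continuous in
$t$, hence $I$ is integrable as well. This proves (i).

Each $df_j$ is a combination of the $dz_k$. Hence
$d\alpha=-\sum df_j\wedge d\bar w_j$ is annihilated by the product with
$dz_1\wedge\dots\wedge dz_c$, which gives (ii).

Substitution shows that \eqref{graph} solves $Q_1=Q_2=0$. The solution
is unique, because the real linear map
$(q_1,q_2)\mapsto(q_1+t\bar q_2,\,q_2-t\bar q_1)$ is invertible. \qed

\subsection{Compact spanning submanifolds}\label{s-main}

We now look for a group which preserves $\Phi$ and acts cocompactly on
the graphs \eqref{graph}, or on submanifolds of them. It has to rescale
$q_1,q_2$ and $f$ by the same factor. So it cannot preserve the
volume form of the base, and $f$ must be chosen to compensate for this.
The case $c=2$ already contains the whole construction; in that case
all the coordinates with $j\geq3$ are absent.

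\medskip

\noindent{\bf Proof of Theorem \ref{main}:} It suffices to treat
$n=c+1$. For larger $n$, multiply both the manifold and its
submanifolds by a flat quaternionic torus.

\smallskip

{\bf Step 1: a lattice.} We start from the lattice of an Inoue surface
(\cite{In}). The polynomial $x^3-x-1$ has a real root $a>1$ and
non-real roots $b,\bar b$. Put $r=\sqrt a$. The product of the roots is
1, so
\begin{equation}\label{norm}
|b|^2=r^{-2}.
\end{equation}
The vectors $(1,1)$, $(a,b)$, $(a^2,b^2)$ generate a lattice
$\Gamma_0\subset\R\times\C$, since the Vandermonde determinant of
$a,b,\bar b$ is non-zero. Multiplication by $(a,b)$ acts on these
vectors by an integer matrix of determinant 1. Hence
\[
\Gamma_1=\bigl\{(w_1,z_2,w_2)\in\C^3\ :\
(\Re w_1,z_2)\in\Gamma_0,\ (\Im w_1,\bar w_2)\in\Gamma_0\bigr\}
\]
is a cocompact lattice in $\C^3$, and
$\operatorname{diag}(r^2,b,\bar b)$ maps it onto itself.

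\smallskip

{\bf Step 2: the manifold.} Take
\[
B=\bigl\{(y,w_1,z_2,w_2,\dots,z_c,w_c)\in\C^{2c}\ :\
y\,z_3\cdots z_c\neq0\bigr\},
\]
and put
\[
z_1=y^2,\qquad f=\frac1{y\,z_3\cdots z_c}.
\]
Locally $y$ is a holomorphic function of $z_1$, so Proposition
\ref{twist} applies. Note that $f_1=-f/(2z_1)$ vanishes nowhere, and
that $f_2=0$.

Let $\Gamma$ be the group of diffeomorphisms of $\widetilde M$
generated by the translations of $(w_1,z_2,w_2)$ by $\Gamma_1$ and by
the commuting maps
\begin{align*}
\gamma&:\ (y,w_1,z_2,w_2,q)\mapsto
(ry,\ r^2w_1,\ bz_2,\ \bar bw_2,\ r^{-1}q),\\
\gamma_j&:\ (z_j,w_j,q)\mapsto(2z_j,\ 2w_j,\ q/2),\qquad 3\leq j\leq c.
\end{align*}
Here $q=(q_1,q_2)$, and the coordinates not shown are fixed. Then
$\Gamma=\Gamma_1\rtimes\Z^{c-1}$. The quotient $\Z^{c-1}$ acts freely,
properly discontinuously and cocompactly on the space $(\C^*)^{c-1}$ of
the coordinates $(y,z_3,\dots,z_c)$, and $\Gamma_1$ acts in the same
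way on $\C^3$. So the action of $\Gamma$ on $\widetilde M$ is free and
properly discontinuous. Put $M=\widetilde M/\Gamma$.

The translations preserve $f$ and the coframe. Each of $\gamma$,
$\gamma_j$ multiplies $f$, $q_1$ and $q_2$ by one and the same positive
number. It multiplies each $f_k\,d\bar w_k$ by that number too, because
for $k\neq2$ it rescales $z_k$ and $w_k$ by a common real factor. The
pairs of the coframe are therefore multiplied as follows.
\[
\begin{array}{c|cccc}
 &(dz_1,dw_1)&(dz_2,dw_2)&(dz_j,dw_j)&(\alpha,\beta)\\ \hline
\gamma&(r^2,r^2)&(b,\bar b)&(1,1)&(r^{-1},r^{-1})\\
\gamma_j&(1,1)&(1,1)&(2,2)&(1/2,1/2)
\end{array}
\]
The other pairs are unchanged. Each entry has the form
$(\lambda,\bar\lambda)$, so $\Gamma$ preserves $I,J,K$. Moreover, by
\eqref{norm},
\[
\gamma^*\Phi=r^4\,|b|^2\,r^{-2}\,\Phi=\Phi,\qquad
\gamma_j^*\Phi=4\cdot\tfrac14\,\Phi=\Phi .
\]
Thus $\Phi$ descends to a closed, hence holomorphic, volume form on
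$(M,I)$ with $J\Phi=\bar\Phi$. By the criterion of Subsection
\ref{s-vol}, $M$ is an $SL(c+1,\HH)$-manifold.

\smallskip

{\bf Step 3: the submanifolds.} For $t\in\C^*$, define
$\widetilde Z_t\subset\widetilde M$ by the $c$ equations
\[
Q_1=Q_2=0,\qquad z_j+t\bar w_j=0\quad(3\leq j\leq c).
\]
By Proposition \ref{twist} (i), it is a complex submanifold of
codimension $c$ for $L_t$. Every generator of $\Gamma$ multiplies each
of these equations by a non-zero constant, so $\widetilde Z_t$ is
$\Gamma$-invariant. The equations express $q$ and $w_3,\dots,w_c$
through the other coordinates, and identify $\widetilde Z_t$ with
$(\C^*)^{c-1}\times\C^3$. Therefore $Z_t=\widetilde Z_t/\Gamma$ is a
smooth fibre bundle with fibre $\C^3/\Gamma_1$ over the compact torus
$(\C^*)^{c-1}/\Z^{c-1}$. It is a compact connected complex submanifold
of $(M,L_t)$.

\smallskip

{\bf Step 4: $Z_t$ is spanning.} Fix a point of $\widetilde Z_t$, and
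let $U$ be the quaternionic span of the tangent space there. For
$u\in\C$, let $X(u)$ be the real tangent vector to $\widetilde Z_t$ on
which $dz_1$ equals $u$ and all the other $dz_j$, $dw_j$ vanish. By
\eqref{pair} and \eqref{graph},
\[
\alpha(X(u))=\Bigl(\bar t-\frac1t\Bigr)f_1u,\qquad
\beta(X(u))=-\frac t{\bar t}\,\bar f_1\bar u .
\]
The first expression is linear in $u$ and the second is antilinear.
Hence all forms of the coframe except $\beta$ vanish on the vector
$IX(1)-X(\sqrt{-1})\in U$, while $\beta$ takes the value
$-2\ii(t/\bar t)\bar f_1\neq0$. This is a non-zero vector in the
quaternionic line tangent to the fibre of $\widetilde M\to B$. So $U$
contains that line.

The differential of $\widetilde M\to B$ is quaternionic linear, and
the tangent space of $B$ is the sum of $c$ coordinate quaternionic
lines. The image of the tangent space of $\widetilde Z_t$ contains the
first two of them and a real plane in each of the others. Hence $U$ is
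the whole tangent space of $\widetilde M$. \qed

\begin{remark}
No neighbourhood of $Z_t$ admits an HKT metric. Indeed, a neighbourhood
contains $Z_s$ for all $s$ close to $t$, and Theorem \ref{SV} would
apply to it.
\end{remark}

\subsection{Subvarieties bimeromorphic to K\"ahler manifolds}
\label{s-kahler}

\noindent{\bf Proof of Theorem \ref{kahler}:} For
$\sigma\in H_{2n}(M,\Z)$, the period $P_\sigma(t)=\int_\sigma\Phi_t$ is
a polynomial in $t$. Let $S\subset\C P^1$ consist of $\infty$ and of the
roots of those $P_\sigma$ which are not identically zero. This set is
countable.

Let $t\notin S$ and $L=L_t$. Suppose that $Z\subset(M,L)$ is a compact
spanning subvariety bimeromorphic to a K\"ahler manifold. Its dimension
$m$ satisfies $n\leq m<2n$. Resolving indeterminacies by blow-ups with
smooth centres, we obtain a compact K\"ahler manifold $(Z',\kappa)$ and
a holomorphic map $\nu\colon Z'\to(M,L)$ which is bimeromorphic onto
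$Z$.

Since $\Phi_t$ has type $(2n,0)$ and $m<2n$, we have $\nu^*\Phi_t=0$.
Hence $P_\sigma(t)=0$ for every $\sigma\in\nu_*H_{2n}(Z',\Z)$. As
$t\notin S$, all these polynomials vanish identically. Thus
$\nu^*\Phi_s$ is exact for every $s\in\C$, and
\begin{equation}\label{zero}
\int_{Z'}\nu^*\Phi_s\wedge\kappa^{m-n}=0 .
\end{equation}

Choose $s$ so that $L_s$ anticommutes with $L$, and take $\varepsilon$
from Lemma \ref{positive}. Let $v_1,\dots,v_m$ be the images under
$d\nu$ of a unitary basis of $T_xZ'$. At $x$ we have
\[
\varepsilon\,\nu^*\Phi_s\wedge\frac{\kappa^{m-n}}{(m-n)!}
=\sum_{k_1<\dots<k_n}\varepsilon\,
\Phi_s(v_{k_1},Lv_{k_1},\dots,v_{k_n},Lv_{k_n})\;\frac{\kappa^m}{m!}.
\]
Every term is non-negative. Since $Z$ is spanning, the $v_k$ generate
$T_{\nu(x)}M$ over $\HH$ for $x$ in a non-empty open set. There, some
$n$ of them form a quaternionic basis, and the corresponding term is
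positive. This contradicts \eqref{zero}. The last assertion of the
theorem follows from Lemma \ref{codim2}. \qed

\subsection{Higher codimension}

One might keep the HKT metric in Theorem \ref{SV} and ask for
trianalyticity in higher codimension. In the generality of that
theorem, this fails for a simple reason.

\begin{proposition}
For each $n\geq2$ there is a non-compact $SL(n,\HH)$-manifold with an
HKT metric such that every $(M,L)$ contains compact non-trianalytic
submanifolds of all codimensions from $3$ to $2n-1$.
\end{proposition}

\noindent{\bf Proof:} Divide $(\HH^{n-1}\setminus0)\times\HH$ by the map
$(x,q)\mapsto(2x,2^{1-n}q)$, which belongs to $SL(n,\HH)$. The quotient
is a flat $SL(n,\HH)$-manifold. The function
$\varphi=\log|x|^2+|x|^{2n-2}|q|^2$ changes by a constant under this
map, so the quadratic form
\[
g(X,X)=\sum_{N\in\{1,I,J,K\}}\operatorname{Hess}\varphi\,(NX,NX)
\]
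descends to the quotient. Wherever $g$ is positive definite, it is an
HKT metric with potential $\varphi$ (\cite{GP}). Along $q=0$, for
$X=(\xi,\zeta)$, Bessel's inequality gives
\[
g(X,X)=\frac{8|\xi|^2}{|x|^2}
-\frac{4\sum_N\langle x,N\xi\rangle^2}{|x|^4}+8|x|^{2n-2}|\zeta|^2
\geq\frac{4|\xi|^2}{|x|^2}+8|x|^{2n-2}|\zeta|^2 .
\]
Let $M$ be a connected neighbourhood of the Hopf manifold $q=0$ on which
$g>0$. For each $L$ and each $1\leq k\leq2n-3$, there is an
$L$-complex subspace $W\subset\HH^{n-1}$ of dimension $k$ which is not
quaternionic. The image of $(W\setminus0)\times\{0\}$ is the required
submanifold. \qed

\section{Divisors in compact hypercomplex manifolds}\label{s-div}

In this section $M$ is compact, and $g$ is a quaternionic Hermitian
metric which is Gauduchon for all $L$. We show that the components of
the space of divisors in the twistor fibres are compact.

On a single compact complex manifold, such compactness follows from the
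minimum principle applied to the Gauduchon volume; we take this argument
from Barlet \cite[Section 2]{Ba2}. In a family of complex manifolds, the
components need not be proper over the base (\cite{FP}), and the
criteria of Popovici \cite{Po} and Barlet \cite{Ba1} assume that the
fibres have strongly Gauduchon metrics. A twistor family needs no such
assumption, because of Proposition \ref{harmonic} below.

Let $\mathcal D$ be the set of pairs $(t,D)$, where $t\in\C P^1$ and $D$
is a non-zero effective divisor of $(M,L_t)$. It is a reduced complex
space, the relative Barlet space of $\Tw(M)\to\C P^1$, and $t$ is a
holomorphic map on it. We use the following standard properties of
cycle spaces (\cite{BM}).
\begin{description}
\item[(a)] The function $\Vol(D)$ is continuous on $\mathcal D$, and its
sublevel sets are compact (Bishop's theorem). In particular,
$\mathcal D$ has at most countably many connected components.
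\item[(b)] The class $[D]\in H_{4n-2}(M,\R)$ is locally constant on
$\mathcal D$.
\item[(c)] Let $s\mapsto(t(s),D_s)$ be a holomorphic map from a disc
$\Delta$ to $\mathcal D$. Then the $D_s$ are the restrictions to the
fibres of one effective divisor on the manifold
$\Delta\times_{\C P^1}\Tw(M)$. Locally, this divisor is given by a
Weierstrass polynomial whose coefficients are holomorphic in $s$.
\end{description}

\begin{proposition}\label{harmonic}
For any holomorphic map $s\mapsto(t(s),D_s)$ from a disc to
$\mathcal D$, the function $\Vol(D_s)$ is harmonic.
\end{proposition}

\noindent{\bf Proof:} The claim is local in $s$. After shrinking
$\Delta$ and rotating $I,J,K$, we may assume that $t(s)\neq\infty$. The
complex manifold $\mathcal X=\Delta\times_{\C P^1}\Tw(M)$ is
$\Delta\times M$ as a smooth manifold. By \eqref{vectors}, its
$(0,1)$-vectors are spanned by $\partial/\partial\bar s$ and the fields
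$\xi-t(s)J\xi$, where $\xi$ is a section of $T^{0,1}_IM$.

By (c), there is a holomorphic line bundle $\mathcal E$ on $\mathcal X$
which restricts to $\mathcal O(D_s)$ on each fibre. As a smooth bundle,
it is the pullback of a line bundle $E$ on $M$. Fix a Hermitian metric
on $E$ and a unitary connection $\nabla_0$, with curvature $F_0$. Then
\[
\bar\partial_{\mathcal E}=\nabla_0^{0,1}+\eta
\]
for a $(0,1)$-form $\eta$ on $\mathcal X$. Over a smaller disc, the
Cauchy integral in $s$ gives a smooth function $u$ with
$\partial u/\partial\bar s=\eta(\partial/\partial\bar s)$. Changing the
smooth identification by $e^{-u}$ replaces $\eta$ by
$\eta-\bar\partial u$. So we may assume that
$\eta(\partial/\partial\bar s)=0$.

Define a 1-form $A_s$ on $M$, of type $(0,1)$ for $I$, by
\[
A_s(\xi)=\eta\bigl(\xi-t(s)J\xi\bigr).
\]
The fields $\partial/\partial\bar s$ and $\xi-t(s)J\xi$ commute, and
$F_0$ is pulled back from $M$. Evaluating
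$\bar\partial_{\mathcal E}^2=0$ on these two fields, we find
$\partial A_s/\partial\bar s=0$. Thus $A_s$ and the 2-form
\[
G_s=\ii(F_0+dA_s)
\]
depend holomorphically on $s$. From here on, $d$ is the differential on
$M$.

Fix $s$ and write $L=L_{t(s)}$. Since $A_s(J\xi)=0$, the forms $A_s$ and
$\eta$ agree on the $(0,1)$-vectors of $(M,L)$. Hence the restriction of
$\eta$ to the fibre is
\[
\eta_s=\tfrac12\bigl(A_s+\ii A_s\circ L\bigr).
\]
In particular, the $(0,1)$-part of the connection $\nabla_0+A_s$ is the
holomorphic structure of $\mathcal O(D_s)$. So $G_s$ has no
$(0,2)$-part with respect to $L$.

The Chern connection of $\mathcal O(D_s)$ is
$\nabla_0+\eta_s-\bar\eta_s$. Its curvature $F_s$ satisfies
\[
\ii F_s=\ii F_0+\Re\bigl(2\ii d\eta_s\bigr)
=\Re\bigl(G_s-d(A_s\circ L)\bigr).
\]
Substituting this into \eqref{PL} and using both parts of Lemma
\ref{traces}, we obtain
\[
2\pi\Vol(D_s)=\Re\int_M\Bigl(\Lambda_IG_s
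+t(s)\bigl(\ii\Lambda_JG_s+\Lambda_KG_s\bigr)
+\tr_g\nabla A_s\Bigr)\,dv .
\]
The integral is a holomorphic function of $s$. \qed

\begin{corollary}\label{compact}
The volume is constant on each connected component of $\mathcal D$, and
these components are compact.
\end{corollary}

\noindent{\bf Proof:} By (a), the volume attains its minimum on a
connected component $C$. Take an irreducible component of $C$ which
contains a minimum point, and pull the volume back to a resolution of
it. By Proposition \ref{harmonic}, we get a pluriharmonic function on a
connected manifold. It attains its minimum, so it is constant. The set of
minimum points in $C$ is therefore open as well as closed, and equals
$C$. Compactness now follows from (a). \qed

\medskip

\noindent{\bf Proof of Theorem \ref{divisors}:} Clearly (i) and (ii)
exclude each other. By Corollary \ref{compact} and Remmert's proper
mapping theorem, each connected component of $\mathcal D$ is mapped by
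$t$ either to a point or onto $\C P^1$. There are at most countably many
components. If all of them are mapped to points, then (i) holds.

Otherwise, let $C$ be a component which is mapped onto $\C P^1$, and let
$L$ be any induced complex structure. Then $C$ contains a divisor $D$ of
$(M,L)$ and a divisor $D'$ of $(M,-L)$, and $[D]=[D']$ by (b). The
structures $L$ and $-L$ have the same subvarieties. So the components of
$D'$, with their multiplicities, also form an effective divisor $D''$ of
$(M,L)$. Their dimension $2n-1$ is odd, hence $L$ and $-L$ orient them in
opposite ways, and $[D'']=-[D']$. Thus $D+D''$ is a non-zero effective
divisor of $(M,L)$ homologous to zero, and (ii) holds. \qed

\begin{example}\label{exY}
Take $c=2$ in Subsection \ref{s-main}, and let $Y=B/\Gamma$. This is a
compact flat hypercomplex manifold of real dimension 8. It is not an
$SL(2,\HH)$-manifold, because $\gamma$ multiplies the parallel form
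$dz_1\wedge dw_1\wedge dz_2\wedge dw_2$ by $r^2$. However, the form
$y^{-1}dy\wedge dw_1\wedge dz_2\wedge dw_2$ trivializes the canonical
bundle of $(Y,I)$. A manifold with these two properties was found
earlier by Andrada and Tolcachier \cite{AT}. A compact HKT manifold with
trivial canonical bundle is an $SL(n,\HH)$-manifold (\cite{V2}), so $Y$
has no HKT metric either.

On the other hand, the $\Gamma$-invariant Hermitian form
\[
\omega=\ii\Bigl(\frac{dy\wedge d\bar y}{|y|^2}
+\frac{dw_1\wedge d\bar w_1}{|y|^4}
+|y|^2\,dz_2\wedge d\bar z_2+|y|^2\,dw_2\wedge d\bar w_2\Bigr)
\]
satisfies $d\omega^3=0$. By Corollary \ref{balanced}, a generic $(Y,L)$
has no divisors.
\end{example}

We end with the two cases which our results leave undecided.

\begin{question}
Can an $SL(n,\HH)$-manifold have compact divisors for uncountably many
$L$? For generic $L$ they could not be bimeromorphic to K\"ahler
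manifolds, by Theorem \ref{kahler}. If $M$ were compact, every $(M,L)$
would contain a non-zero effective divisor homologous to zero, by
Theorem \ref{divisors}.
\end{question}

\begin{question}
Can the manifold $M$ in Theorem \ref{main} be chosen compact, in
particular for $c=2$?
\end{question}

\end{document}
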